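\documentclass[11pt]{article}

\usepackage[a4paper, vmargin=3cm,hmargin=3.2cm,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\renewcommand{\vec}[1]{\bm{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mech}{\mathcal{M}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}

\title{A Tight Lower Bound in Fixed Dimension and\\ a Planar Mechanism for Egalitarian Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider randomized mechanisms that place one facility in $\R^d$, are strategyproof in expectation, and aim to minimize the expected maximum distance to $n$ agents. A dictatorship is $2$-approximate. The known lower bounds approach $2$ only as $d\to\infty$, and no known mechanism improves on $2$ by a constant independent of $n$ for any $d\ge2$. Hastings and Ivkov asked whether $2-o_n(1)$ is the optimal ratio in every dimension $d\ge 2$.

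We show that the answer depends on the dimension. For every fixed $d\ge 90$, we prove a lower bound of $2-6n^{-1/(30d)}$, so the optimal ratio for large populations is exactly $2$. For $d=2$, we construct a mechanism that is $(2-\varepsilon_0)$-approximate for all $n$, where $\varepsilon_0>0$ is a small absolute constant.
\end{abstract}

\section{Introduction}

In the facility location problem of Procaccia and Tennenholtz~\cite{PT}, each of $n\ge 2$ agents reports a point $x_i\in\R^d$, and a mechanism $\mech$ maps the profile $\vec x=(x_1,\dots,x_n)$ to a random facility location. An agent's cost is their expected Euclidean distance to the facility, and $\mech$ is \emph{strategyproof in expectation} if a false report never lowers this cost. The \emph{egalitarian} objective is $\MC(\mech,\vec x)=\E[\max_i\|x_i-\mech(\vec x)\|]$. It is compared with the radius $\opt(\vec x)$ of the smallest ball containing the agents. We write $\alpha_d$ for the best approximation ratio that strategyproof mechanisms in $\R^d$ can guarantee for all $n$.

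Placing the facility at $x_1$ shows that $\alpha_d\le2$, and on the line $\alpha_1=3/2$~\cite{PT}. Gomes, Klumper, Sch\"afer and Schl\"oter~\cite{GKSS} proved that $\alpha_d\ge 1+\sqrt{d/(2(d+1))}$. Three further papers obtained bounds that tend to $2$ with the dimension: $2-O(1/\sqrt d)$ by Barak and Talgam-Cohen~\cite{BT}, $2-O((\log d)/d)$ by Nguyen, Perotin and Simon~\cite{NPS}, and $2-e^{-\Theta(\sqrt d)}$ by Hastings and Ivkov~\cite{HI}. The best lower bound in the plane is about $1.605$~\cite{BT,NPS}.

All known upper bounds for $d\ge2$ tend to $2$ with the number of agents. The Centroid Mechanism has ratio $2-1/n$~\cite{TYZ}, and in the plane this was improved to $2-(3-\sqrt2)/(n+2)$~\cite{NPS}. Thus there was no dimension $d\geq 2$ for which it was known whether $\alpha_d=2$. Hastings and Ivkov~\cite{HI} ask whether this equality holds for all $d\ge2$.

\paragraph{\bfseries Our Contributions.}
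We show that it holds in all but finitely many dimensions, and that it fails in the plane.

\medskip\noindent
\emph{(1) A tight lower bound for $d\ge90$.}\quad
Every mechanism in $\R^d$, $d\geq 90$, that is strategyproof in expectation has approximation ratio at least $2-6n^{-1/(30d)}$ (Theorem~\ref{thm:lower}). Hence $\alpha_d=2$. No anonymity, continuity or invariance is assumed. For $d=90$ the distance from $2$ is polynomially small in $n$, whereas the bound stated in~\cite{HI} is $2-\exp(-\Omega(\log^{1/3}n))$ and needs a dimension that grows with $n$.

\medskip\noindent
\emph{(2) A mechanism that beats $2$ in the plane.}\quad
There is an absolute constant $\varepsilon_0>0$ such that, for every $n$, some mechanism in $\R^2$ is strategyproof in expectation and $(2-\varepsilon_0)$-approximate (Theorem~\ref{thm:upper}). Hence $\alpha_2<2$, which answers the question of~\cite{HI} in the negative.

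\medskip
The constant $\varepsilon_0$ given by our proof is very small, and we do not compute it. We do not decide whether $\alpha_d=2$ for $3\le d\le 89$.

\paragraph{\bfseries Techniques.}
The lower bound uses two tools of~\cite{GKSS}: the deviation of a cluster of co-located agents, and the spreading of such a cluster over a sphere. As in~\cite{BT,HI,NPS}, we split a cluster repeatedly and follow the part that the mechanism serves worst. The closest construction is that of~\cite{HI}, where the scale also grows geometrically, but each round consumes new orthogonal directions. We reuse the same $90$ directions indefinitely. To this end, we alternate the splitting with a second move, which leaves some agents behind and steers the others back into the positive orthant. After an inversion in the unit sphere, the loss from this move is controlled by concavity, and it is smaller than the gain from splitting.

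The planar mechanism perturbs the dictatorship of agent~1. That dictatorship is bad only if $x_1$ is close to the boundary of the optimal disk. In this case, any report not too close to $x_1$ identifies a half-plane containing the center of the disk. In two dimensions, this information is enough to move the facility closer to the center. To elicit it truthfully, we design the agents' cost function directly, using smooth cutoffs, and then show that it is the expected distance to a probability distribution.

\paragraph{\bfseries Related Work.}
See~\cite{survey} for a survey of the area.

\emph{Lower bounds.} Balkanski et al.~\cite{BGS} proved a bound of $1.118$ in the plane. Recursive cluster deviations appear in the bound of $2-o(1)$ for trees by Alon et al.~\cite{AFPT}.

\emph{Output augmentation.} The papers~\cite{GKSS,NPS} obtain truthfulness by lifting the facility into an extra dimension. Our building blocks are lifted points of this kind, and the function $g$ in Section~\ref{sec:blocks} is a rotation-averaged relative of the Augmented Midpoint Mechanism of~\cite{GKSS}. Our mechanism nevertheless outputs a point of $\R^2$, since a lottery in the plane can simulate a lifted point exactly. The underlying identity, and its proof by stereographic projection, are known from the theory of Hardy--Littlewood--Sobolev inequalities~\cite{DZ,FL}.

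\emph{Extreme projections.} Selecting the largest peak is a standard truthful rule for single-peaked preferences~\cite{Moulin}. Extreme projections in random directions are used in~\cite{BT} to get a ratio of $1.598$ in the plane for a different objective, the maximum expected cost.

\section{Preliminaries}

A mechanism $\mech$ assigns a probability distribution on $\R^d$ to each profile $\vec x\in(\R^d)^n$. It is \emph{strategyproof in expectation}, or simply \emph{strategyproof}, if $\E\|x_i-\mech(\vec x)\|\le\E\|x_i-\mech(\vec x')\|$ whenever $\vec x'$ differs from $\vec x$ only in the report of agent $i$. It is \emph{$\alpha$-approximate} if $\MC(\mech,\vec x)\le\alpha\cdot\opt(\vec x)$ for all $\vec x$.

Changing one report at a time gives the following fact.

\begin{lemma}[{\cite[Lemma 3.3]{GKSS}}]\label{lem:cluster}
Let $\mech$ be strategyproof, and let $\vec x'$ arise from $\vec x$ by changing only reports of agents located at the point $x$. Then $\E\|x-\mech(\vec x')\|\ge\E\|x-\mech(\vec x)\|$.
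\end{lemma}

\section{Lower Bound in $\R^d$}

\begin{theorem}\label{thm:lower}
Let $d\ge90$. Every mechanism for $n$ agents in $\R^d$ that is strategyproof in expectation has an egalitarian approximation ratio of at least $2-6n^{-1/(30d)}$. In particular, $\alpha_d=2$.
\end{theorem}

Throughout this section, $\mech$ is strategyproof and $(2-2\varepsilon)$-approximate for some $\varepsilon\in(0,1/2)$, and $k=\lfloor(3/\varepsilon)^d\rfloor$.

\subsection{Deficits}

We describe locations through the inversion $w^*=w/\|w\|^2$, which satisfies
\begin{equation}\label{eq:inversion}
\|w^*-z^*\|=\frac{\|w-z\|}{\|w\|\,\|z\|}\qquad(w,z\ne0).
\end{equation}
The \emph{deficit} of $w\neq 0$ in a profile $\vec x$ is
\[
\phi_{\vec x}(w)=1-\frac{\E\|w^*-\mech(\vec x)\|}{\|w^*\|}\le 1 .
\]
For a realized facility $y$, identity~\eqref{eq:inversion} gives
\begin{equation}\label{eq:relative}
\frac{\|w^*-y\|}{\|w^*\|}=
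\begin{cases}\|w-y^*\|/\|y^*\| &\text{if } y\ne0,\\ 1&\text{if } y=0.\end{cases}
\end{equation}
Therefore $\phi_{\vec x}$ extends to a concave function on $\R^d$. By Lemma~\ref{lem:cluster}, moving agents away from $w^*$ does not increase the deficit of $w$.

The first lemma is the sphere argument of~\cite{GKSS} in these coordinates; see also~\cite{HI}.

\begin{lemma}\label{lem:sphere}
Suppose that at least $k$ agents of $\vec x$ are located at $w^*$, and that every report has the form $z^*$ with $\|w\|^2\le2\ip wz$. Then $\phi_{\vec x}(w)\ge\varepsilon$.
\end{lemma}

\begin{proof}
The hypothesis says that $\|w-z\|\le\|z\|$. By~\eqref{eq:inversion}, all reports lie in the ball with center $w^*$ and radius $r=\|w^*\|$. The boundary of this ball has an $\varepsilon r$-net of at most $k$ points. Move agents from $w^*$ to all points of the net, and call the new profile $\vec x'$. Then $\opt(\vec x')\le r$, and every $y\in\R^d$ has distance at least $\|w^*-y\|+(1-\varepsilon)r$ from some agent. Hence
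\[
\E\|w^*-\mech(\vec x')\|\le(2-2\varepsilon)r-(1-\varepsilon)r=(1-\varepsilon)r .
\]
By Lemma~\ref{lem:cluster}, $\phi_{\vec x}(w)\ge\phi_{\vec x'}(w)\ge\varepsilon$.
\end{proof}

We will construct points that satisfy the hypothesis of Lemma~\ref{lem:sphere} and whose deficits decay geometrically.

\subsection{The Construction}

The construction takes place in the span of the first $90$ standard basis vectors $e_1,\dots,e_{90}$. Inequalities between vectors are meant coordinatewise. Let
\[
e=\frac{e_1+\dots+e_{90}}{\sqrt{90}},\qquad v_i=\frac{\sqrt{90}\,e_i-e}{\sqrt{89}}\quad(1\le i\le 90).
\]
The $v_i$ are unit vectors that form a regular simplex orthogonal to $e$. They satisfy
\begin{equation}\label{eq:frame}
\sum_i v_i=0,\qquad\sum_i\ip{b}{v_i}^2\le\frac{90}{89}\|b\|^2\quad\text{for all }b\in\R^d.
\end{equation}

\begin{definition}[States and Successors]
A \emph{state} is a unit vector $p\in\R^{90}$ orthogonal to $e$ such that $q(p):=p+e/3\ge0$. Put $\tau=3/4$. For a state $p$, let $\beta_i=\ip p{v_i}$, and let $t_i=\sqrt{\beta_i^2+\tau^2}-\beta_i$ be the positive root of $t^2+2\beta_it=\tau^2$. The \emph{successors} of $p$ are the vectors $p^{(i)}=\frac45(p+t_iv_i)$ for $1\le i\le90$.
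\end{definition}

For example, $v_1$ is a state.

\begin{lemma}\label{lem:successor}
For every state $p$ and every $i$, we have $t_i\le\bar t:=\sqrt{89}/12$. Moreover, $p^{(i)}$ is a state and $q(p^{(i)})\ge\frac45q(p)$.
\end{lemma}

\begin{proof}
From $q(p)\ge0$ we get $\beta_i\ge-1/(3\sqrt{89})$. Thus $\bar t^{\,2}+2\beta_i\bar t\ge\frac{89}{144}-\frac{8}{144}=\tau^2$, which gives $t_i\le\bar t$. Next, $\|p+t_iv_i\|^2=1+\tau^2=\frac{25}{16}$, so $p^{(i)}$ is a unit vector orthogonal to $e$. Finally,
\[
\tfrac54\,q(p^{(i)})-q(p)=t_iv_i+\frac e{12}\ge\Big(\frac1{12}-\frac{t_i}{\sqrt{89}}\Big)e\ge0.\qedhere
\]
\end{proof}

The next estimate is a variant, for unequal step lengths, of the averaging inequalities in~\cite{BT,HI}. It is proved in the appendix.

\begin{lemma}\label{lem:variance}
Let $p$ be a state, and let $\xi=t_iv_i$, where $i$ is drawn with probability proportional to $1/t_i$. Then $\E\|b+\xi\|\ge\sqrt{\|b\|^2+0.525}$ for every $b\in\R^d$.
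\end{lemma}

Set $\omega=1.336$ and $\rho=16/(15\omega)$, so that $\rho<4/5$. With each state we associate three nonnegative vectors,
\[
\pa(p)=\tfrac34e+p,\qquad
\pb(p)=\tfrac{15}{16}\big(\tfrac34e+\tfrac54p\big),\qquad
\pc(p)=\tfrac{27}{16}\big(\tfrac13e+p\big).
\]
Splitting will take a cluster from $\pa$ to $\pb$, and steering will take it back to $\pa$, leaving agents at $\pc$. The following lemma tracks the deficit through both moves.

\begin{lemma}\label{lem:moves}
For every profile $\vec x$, state $p$ and $s>0$,
\begin{align}
\min_i\phi_{\vec x}\big(s\rho\,\pb(p^{(i)})\big)&\le\phi_{\vec x}\big(s\,\pa(p)\big)/\omega,\label{eq:split}\\
\tfrac34\phi_{\vec x}\big(s\,\pa(p)\big)+\tfrac14\phi_{\vec x}\big(s\,\pc(p)\big)&\le\phi_{\vec x}\big(s\,\pb(p)\big).\label{eq:steer}
\end{align}
\end{lemma}

\begin{proof}
Since $\pb(p)=\frac34\pa(p)+\frac14\pc(p)$, concavity gives~\eqref{eq:steer}.

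For~\eqref{eq:split}, let $w=s\,\pa(p)$ and $w_i=s\rho\,\pb(p^{(i)})=(w+st_iv_i)/\omega$. Note that $(\omega-1)\|w\|^2=0.336\cdot\frac{25}{16}s^2=0.525\,s^2$. Draw $i$ as in Lemma~\ref{lem:variance}. For any $z\in\R^d$,
\begin{align*}
\omega\,\E_i\|w_i-z\|=\E\|w-\omega z+s\xi\|
&\ge\sqrt{\|w-\omega z\|^2+(\omega-1)\|w\|^2}\\
&=\sqrt{\omega\big(\|w-z\|^2+(\omega-1)\|z\|^2\big)}\\
&\ge\|w-z\|+(\omega-1)\|z\|,
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Take $z=y^*$ and divide by $\|z\|$. By~\eqref{eq:relative},
\[
\omega\,\E_i\frac{\|w_i^*-y\|}{\|w_i^*\|}\ge\frac{\|w^*-y\|}{\|w^*\|}+\omega-1 .
\]
This also holds for $y=0$. Averaging over $y\sim\mech(\vec x)$ gives $\omega\,\E_i\phi_{\vec x}(w_i)\le\phi_{\vec x}(w)$.
\end{proof}

Next we check that the agents left behind never prevent us from applying Lemma~\ref{lem:sphere}, however many rounds are played.

\begin{lemma}\label{lem:cover}
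Let $p_0,\dots,p_T$ be states, each a successor of the previous one, and let $w$ be $\rho^T\pa(p_T)$ or $\rho^T\pc(p_T)$. Then $\|w\|^2\le2\ip wz$ for every $z$ of the form $\rho^j\pa(p_j)$, $\rho^j\pb(p_{j-1}^{(i)})$ or $\rho^j\pc(p_j)$ with $1\le j\le T$.
\end{lemma}

\begin{proof}
Write $q_j=q(p_j)$ and $\gamma=(4/5)^{T-j}\le 1$. Every state $p$ has $\|q(p)\|^2=10/9$ and $\ip{q(p)}e=1/3$. All vectors $q(p)$ are nonnegative, so Lemma~\ref{lem:successor} yields
\[
\ip{q_T}{q_j}\ge\tfrac{10}9\gamma,\qquad
\ip{q_T}{q(p_{j-1}^{(i)})}\ge\big(\tfrac45\big)^2\gamma\,\|q_{j-1}\|^2=\tfrac{32}{45}\gamma .
\]
In terms of $q$, we have $\pa=q+\frac5{12}e$, $\pb=\frac{15}{16}(\frac54q+\frac13e)$ and $\pc=\frac{27}{16}q$. Therefore
\[
\ip{q_T}{\pa(p_j)}\ge\tfrac{10}9\gamma,\qquad
\ip{q_T}{\pb(p^{(i)}_{j-1})}\ge\tfrac{15}{16}\big(\tfrac89\gamma+\tfrac19\big),\qquad
\ip{q_T}{\pc(p_j)}\ge\tfrac{15}8\gamma .
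\]
Each of these is at least $\frac{15}{16}\gamma$. Since $\rho<4/5$, it follows that $\ip{q_T}z\ge\frac{15}{16}\rho^T$.

If $w=\rho^T\pc(p_T)$, then $2\ip wz\ge\frac{27}{16}\cdot\frac{15}8\rho^{2T}=\|w\|^2$. If $w=\rho^T\pa(p_T)$, then $w\ge\rho^Tq_T$ and $z\ge0$, so $2\ip wz\ge\frac{15}8\rho^{2T}>\frac{25}{16}\rho^{2T}=\|w\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\varepsilon=3n^{-1/(30d)}$. We may assume that $\varepsilon<1/2$, as the claim is trivial otherwise. Suppose that $\mech$ is $(2-2\varepsilon)$-approximate. Let $T$ be the least integer with $1.002^{-T}<\varepsilon$. Since $1.002^{2600}>180$ and $2600\le29d$,
\[
180^Tk\le180\,\varepsilon^{-2600}(3/\varepsilon)^d\le(3/\varepsilon)^{30d}=n .
\]

We construct states $p_j$ and profiles $\vec x^j$ for $0\le j\le T$. Writing $w_j=\rho^j\pa(p_j)$, we maintain that $\vec x^j$ has a cluster of at least $180^{T-j}k$ agents at $w_j^*$, and that
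\begin{equation}\label{eq:decay}
\phi_{\vec x^j}(w_j)\le1.002^{-j}.
\end{equation}
Start with $p_0=v_1$ and all agents at $w_0^*$. Round $j\ge1$ consists of two moves.

\emph{Splitting.} Divide the cluster at $w_{j-1}^*$ as evenly as possible among the $90$ points $(\rho^j\pb(p_{j-1}^{(i)}))^*$. This does not increase the deficit of $w_{j-1}$. By~\eqref{eq:split}, there is a successor $p_j$ of $p_{j-1}$ such that $\rho^j\pb(p_j)$ now has deficit at most $1.002^{-(j-1)}/\omega$.

\emph{Steering.} Divide the group at $(\rho^j\pb(p_j))^*$ as evenly as possible between $w_j^*$ and $(\rho^j\pc(p_j))^*$, and call the result $\vec x^j$. This does not increase the deficit of $\rho^j\pb(p_j)$. Both new groups have at least $180^{T-j}k$ agents.

Every report in $\vec x^j$ is the inverse of a point listed in Lemma~\ref{lem:cover}, applied to $p_0,\dots,p_j$. By Lemma~\ref{lem:sphere}, both $w_j$ and $\rho^j\pc(p_j)$ have deficit at least $\varepsilon$ in $\vec x^j$. In particular, we may drop the second term of~\eqref{eq:steer}, and we obtain
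\[
\varepsilon\le\phi_{\vec x^j}(w_j)\le\frac4{3\omega}\cdot1.002^{-(j-1)}=1.002^{-j}.
\]
This proves~\eqref{eq:decay}. For $j=T$ it contradicts the choice of $T$.
\end{proof}

\section{A Mechanism in the Plane}

\begin{theorem}\label{thm:upper}
There is a constant $\varepsilon_0>0$ such that, for every $n$, some mechanism for $n$ agents in $\R^2$ is strategyproof in expectation and $(2-\varepsilon_0)$-approximate. In particular, $\alpha_2<2$.
\end{theorem}

We call agent~1 the \emph{anchor}, and we translate the reports so that $x_1=0$. The letter $x$ denotes a variable point of $\R^2$, and $r=\|x\|$. All bounds on derivatives $\nabla^j$ are asserted for $0\le j\le6$.

\subsection{Preliminaries}

We specify a lottery by how much it changes the cost at each point $x$, relative to the dictatorship of the anchor.

\begin{definition}[Admissible Functions and Bumps]
A function $f:\R^2\to\R$ is \emph{admissible} if
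\[
f(x)=\int\big(\|x-y\|-\|x\|\big)\,d\nu(y)
\]
for a finite nonnegative measure $\nu$ with finite first moment. We then say that it is admissible with \emph{mass} $\nu(\R^2)$.

A function $f$ is an \emph{$(M,s)$-bump} if it vanishes for $r\ge s$ and, for some $\kappa\in\R$, the function $f-\kappa r$ is smooth on $\R^2$ and satisfies $\|\nabla^j(f-\kappa r)\|\le Ms^{-j}$ for $r\le s$.
\end{definition}

Nonnegative combinations of admissible functions are admissible. If $f$ is admissible with mass at most $M_*$, then $|f|\le f(0)$ and $f$ is $2M_*$-Lipschitz. If also $\eta M_*\le1$, then $r+\eta f(x)$ is the expected distance from $x$ to a lottery: take $\eta\nu$ and put the remaining probability at the origin.

The cost change caused by a facility lifted to height $H\geq 0$ above $y\in\R^2$ is
\[
\Phi_{y,H}(x)=\sqrt{\|x-y\|^2+H^2}-\|x\| .
\]
The following lemma, proved in the appendix, says that a lottery in the plane can simulate a lifted point and can absorb a bump of the same scale.

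\begin{lemma}\label{lem:realize}
There is an absolute constant $C_0$ for which the following hold.
\begin{enumerate}
\item[(a)] Every $\Phi_{y,H}$ is admissible with mass $1$.
\item[(b)] Let $f$ be an $(M,s)$-bump, and let $\|y\|\le s$ and $s/100\le H\le s$. Then $f+C_0\frac Ms\Phi_{y,H}$ is admissible with mass at most $2C_0M/s$.
\item[(c)] If $\|y\|\le bH$, then $\|\nabla^j\Phi_{y,H}\|\le C(b)Hr^{-j}$ for $x\neq 0$, where $C(b)$ depends only on $b$.
\end{enumerate}
\end{lemma}

\subsection{Building Blocks}\label{sec:blocks}

For a unit vector $u$, let $h_u=\max_i\ip{x_i}u\ge0$. With $\E_u$ denoting the average over the unit circle, define
\[
D^2=\E_u[h_u^2],\qquad m=\E_u[h_uu],\qquad g(x)^2=\E_u\|x-h_uu\|^2=r^2-2\ip mx+D^2 .
\]
The positive part of the cosine has mean square $1/4$, and the cosine has mean square $1/2$. Hence
\begin{equation}\label{eq:D}
D\le\max_i\|x_i\|\le2D,\qquad\|m\|\le D/\sqrt2,\qquad D/\sqrt2\le g(x)\le r+D .
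\end{equation}

Let $\delta\in(0,1/4]$ be a constant, to be fixed in Lemma~\ref{lem:gain}, and let $\mu=\delta(1-2\delta)/(2-2\delta)$. For $z\ne0$, $\lambda\in(0,1]$ and a unit vector $u$, we use the three admissible functions
\begin{align*}
A_z(x)&=\sqrt{(r^2+\|x-z\|^2)/2}-r=\Phi_{z/2,\,\|z\|/2}(x),\\
B_\lambda(x)&=\lambda^{-1}\Big(\sqrt{(1-\lambda^2)r^2+\lambda^2g(x)^2}-r\Big),\\
R_u(x)&=(1-\mu)\,\Phi_{\delta h_uu,\ \delta h_u}(x)+\mu\,\Phi_{(2-\delta)h_uu,\ \delta h_u}(x).
\end{align*}
Here $B_\lambda=\lambda^{-1}\Phi_{y,H}$ with $y=\lambda^2m$ and $\|y\|^2+H^2=\lambda^2D^2$, so that $\|y\|\le\lambda D/\sqrt2\le H\le\lambda D$. The function $R_u$ will produce the gain, $A_z$ will reward an agent for reporting $z$ truthfully, and $B_\lambda$ will absorb errors at scale $\lambda D$.

Call a profile-dependent function $f$ \emph{truthful} if $f(x_i)\le f'(x_i)$ for every agent $i\ge2$ and every misreport of that agent. Here and below, a prime marks a quantity computed after the misreport. With $a=\ip{x_i}u$, the definition of $h_u$ as a maximum shows that
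\begin{equation}\label{eq:max}
h_u=a\qquad\text{or}\qquad a\le h_u\le h_u' .
\end{equation}

\begin{lemma}\label{lem:blocks}
The functions $g$, $B_\lambda$ and $R_u$ are truthful. Moreover, fix $x$ and $u$, and let $a=\ip xu$. As a function of $h=h_u\ge0$, the value $R_u(x)$ is convex and $1$-Lipschitz, and it is minimized at $h=\max\{a,0\}$.
\end{lemma}

\begin{proof}
We have $\|x-hu\|^2=(h-a)^2+r^2-a^2$. By~\eqref{eq:max}, $g$ is truthful, and hence so is $B_\lambda$.

The function $R_u(x)+r$ is a weighted average of the two distances
\[
\sqrt{r^2-2\theta ha+(\theta^2+\delta^2)h^2},\qquad\theta\in\{\delta,2-\delta\}.
\]
It is convex in $h$, with Lipschitz constant at most $\sqrt2\delta+2\mu\le1$. If $a\le0$, both distances are nondecreasing in $h$. If $a>0$, the two distances are equal and positive at $h=a$. The derivative at that point is therefore proportional to
\[
(1-\mu)(2\delta^2-\delta)+\mu(2-3\delta+2\delta^2)=0 .
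\]
This identifies the minimizer, and truthfulness follows from~\eqref{eq:max}.
\end{proof}

For $z\ne0$, let $z^+$ and $z^-$ be the two unit vectors that make an angle of $\arccos(3/5)$ with $z$. The next lemma is the step that depends on the geometry of the plane.

\begin{lemma}\label{lem:gain}
The following holds for all sufficiently small $\delta>0$. Suppose that the smallest disk containing the reports has center $c$ with $\|c\|=1$ and radius $1+t$. Then every $z\ne0$ with $\ip zc\ge0$ satisfies
\[
R_{z^+}(c)+R_{z^-}(c)\le-\delta/50+2t .
\]
\end{lemma}

\begin{proof}
Since $x_1=0$, we have $t\geq 0$. Let $u$ be a unit vector and $a=\ip cu$. The center $c$ lies in the convex hull of the reports, so $\max\{a,0\}\le h_u\le1+a+t$. By Lemma~\ref{lem:blocks}, $R_u(c)$ exceeds its value at $h=1+a$ by at most $t$. Uniformly in $a\in[-1,1]$, that value is
\[
-\delta a(1+a)+\frac\delta2\big(\sqrt{5+4a}-1\big)+O(\delta^2)\le\frac\delta2\Big(\frac54-a-2a^2\Big)+O(\delta^2),
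\]
where we used $\sqrt{5+4a}\le\frac94+a$. Let $\psi\in[0,\pi/2]$ be the angle between $z$ and $c$. For $u=z^\pm$, the two values of $a$ are $\frac35\cos\psi\pm\frac45\sin\psi$. The two values of $\frac54-a-2a^2$ sum to
\[
-\frac3{50}-\frac65\cos\psi+\frac{28}{25}\cos^2\psi\le-\frac3{50}.
\]
Thus $R_{z^+}(c)+R_{z^-}(c)\le-3\delta/100+O(\delta^2)+2t$.
\end{proof}

From now on, $\delta$ is a fixed absolute constant. By~\eqref{eq:D}, Lemma~\ref{lem:blocks} and the triangle inequality,
\begin{equation}\label{eq:sizes}
|R_u|\le2D,\qquad|B_\lambda|\le D=B_\lambda(0),\qquad B_\lambda\ge D-2r/\lambda .
\end{equation}
By Lemma~\ref{lem:realize}(c), for every nonzero report $z$ and all $\lambda$ and $u$,
\begin{equation}\label{eq:symbol}
\|\nabla^jA_z\|,\ \|\nabla^jB_\lambda\|,\ \|\nabla^jR_u\|=O(Dr^{-j}).
\end{equation}

\subsection{The Anchor-Scout Mechanism}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Fix also a smooth function $\varphi\ge0$ on $\R$ that is supported in $[1,2]$ and has integral $1$. The remaining constants are chosen in the following order, and none depends on $n$ or on the profile:
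\begin{enumerate}
\item a large absolute constant $K_0\ge12000$;
\item a small $\lambda_0\in(0,1)$, which determines $\Lambda=K_0/\lambda_0$;
\item a large $K_1$, then a large integer $L$, and finally a small $\eta>0$.
\end{enumerate}
Constants hidden in $O(\cdot)$ do not depend on any of these. Constants hidden in $O_*(\cdot)$ may depend on $K_0$ and $\lambda_0$, but not on $K_1$, $L$ or $\eta$.

\paragraph{One scale.} For $z\ne0$, let
\[
P_z=R_{z^+}+R_{z^-}+8B_{\lambda_0},\qquad
\chi_z(x)=\chi\Big(\frac{8\|x-z\|}{\|z\|}\Big),\qquad
V_z=\Lambda A_z+\chi_zP_z .
\]
For $k\in\mathbb Z$, the \emph{scout at scale $k$} is the agent of least index whose report has norm greater than $2^k$. Denote this report by $z_k$, and put
\[
W_k(x)=\chi(r/2^k)\,V_{z_k}(x).
\]
If there is no scout at scale $k$, put $W_k=0$. The derivatives of order $j$ of both cutoffs are $O(r^{-j})$, so~\eqref{eq:symbol} gives
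\begin{equation}\label{eq:Wsymbol}
\|\nabla^jW_k\|=O_*(Dr^{-j}).
\end{equation}

\paragraph{Averaging over scales.} A scout is useful only if $2^k/D$ is small, but bounded away from zero. We therefore average over a long window of scales that moves with the profile. For $D>0$ and $s>0$, define
\[
\sigma(x)=\Big(1-\chi\Big(\frac r{4D}\Big)\Big)g(x)+\chi\Big(\frac r{4D}\Big)D,
\qquad
\pi_k(s)=\frac1L\,\varphi\Big(\frac{\log_2s-k}L\Big).
\]
Then $\sigma=g$ for $r\le4D$ and $\sigma=D$ for $r\ge8D$. Moreover, $D/2\le\sigma\le9D$ and $\|\nabla^j\sigma\|=O(D^{1-j})$. The weight $\pi_k(s)$ vanishes unless $2^{-2L}s\le2^k\le2^{-L}s$. For large $L$, we have $1/2\le\sum_k\pi_k(s)\le2$ for all $s$.

Call $k$ \emph{active} if $2^{-2L-1}D\le2^k\le9\cdot2^{-L}D$. Only active $k$ can have $\pi_k(\sigma(x))\neq0$. There are $O(L)$ of them, and by~\eqref{eq:D} each has a scout.

Finally, let $\mathcal L=\{1,2^{-1},\dots,2^{-3L}\}$ and
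\[
b_\lambda=K_0\mathbf 1_{\lambda\le\lambda_0}+K_1\mathbf 1_{\lambda\le2^{-L}}+\frac{K_1}L\quad(\lambda\in\mathcal L),\qquad b_*=\sum_{\lambda\in\mathcal L}b_\lambda ,
\]
and define
\begin{equation}\label{eq:F}
F(x)=\sum_{k\in\mathbb Z}\pi_k(\sigma(x))\,W_k(x)+\sum_{\lambda\in\mathcal L}b_\lambda B_\lambda(x).
\end{equation}
If all reports coincide, then $D=0$ and we put $F=0$. In all cases, $F(0)=b_*D$.

\begin{lemma}\label{lem:admissible}
If $K_0$, $K_1$ and $L$ are large enough, then $F$ is admissible with mass at most $M_*$, a constant that depends only on $K_0$, $\lambda_0$, $K_1$ and $L$.
\end{lemma}

\begin{proof}
Assume that $D>0$. Lemma~\ref{lem:realize}(b) has the following consequence:
\begin{equation}\label{eq:absorb}
\begin{gathered}
\text{if $f$ is an $(MD,s)$-bump and $\lambda D\le s\le16\lambda D$,}\\
\text{then $f+C_0MB_\lambda$ is admissible.}
\end{gathered}
\end{equation}
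We split the first sum in~\eqref{eq:F} into three sums over the active $k$:
\[
\sum_k\pi_k(D)V_{z_k}\ +\ \sum_k\pi_k(D)\big(W_k-V_{z_k}\big)\ +\ \sum_k\big(\pi_k(\sigma)-\pi_k(D)\big)W_k .
\]
We show that the three terms of $b_\lambda$, in order, make these three sums admissible. In the first two sums, we fix $k$ with $\pi_k(D)\ne0$ and write $z=z_k$. Then $2^{-2L}D\le2^k\le2^{-L}D$ and $\|z\|>2^k$.

\emph{First sum.} We have $V_z=P_z+\Lambda A_z+f$ with $f=-(1-\chi_z)P_z$. The function $f$ is smooth and supported within distance $\|z\|/4$ of $z$. By~\eqref{eq:symbol}, it is an $(O(D),2\|z\|)$-bump.

If $\|z\|\ge\lambda_0D$, then $\Lambda\ge K_0D/\|z\|$. For large $K_0$, Lemma~\ref{lem:realize}(b) shows that $\Lambda A_z+f$ is admissible. If $\|z\|<\lambda_0D$, choose $\lambda\in\mathcal L$ with $\|z\|/2<\lambda D\le\|z\|$. Then $\lambda\le\lambda_0$, and by~\eqref{eq:absorb} the function $f+\frac12K_0B_\lambda$ is admissible for large $K_0$. The weights $\pi_k(D)$ sum to at most $2$, so the first term of $b_\lambda$ suffices. Neither requirement on $K_0$ depends on $\lambda_0$.

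\emph{Second sum.} The function $\Lambda A_z+P_z$ is a positive combination of six functions $\Phi_{y,H}$, with total weight $\kappa=\Lambda+2+8/\lambda_0$ and with $\|y\|,H=O(D)$. All six heights are at least $\frac35\delta2^k$. Indeed, $z$ is a report, so $h_{z^\pm}\ge\frac35\|z\|$, and $\lambda_0D/\sqrt2\ge2^k$ for large $L$. Together with the bound on $f$ above, this shows that $V_z+\kappa r$ is smooth, with derivatives of order $j$ bounded by $O_*(D2^{-jk})$ for $r\le2^{k+1}$. Since
\[
W_k-V_z-\kappa r=-\big(1-\chi(r/2^k)\big)(V_z+\kappa r)-\kappa\,\chi(r/2^k)\,r,
\]
the function $W_k-V_z$ is an $(O_*(D),2^{k+1})$-bump. Choose $\lambda\in\mathcal L$ with $2^{k-1}<\lambda D\le2^k$. Then $\lambda\le2^{-L}$, and by~\eqref{eq:absorb} the function $W_k-V_z+\frac12K_1B_\lambda$ is admissible for large $K_1$. So the second term of $b_\lambda$ suffices.

\emph{Third sum.} Call this sum $E$. It is smooth and vanishes unless $2^{-2L-1}D\le r\le8D$. Each of its $O(L)$ coefficients $\pi_k(\sigma)-\pi_k(D)$ has derivatives of order $j\geq 0$ bounded by $O(L^{-2}D^{-j})$. By~\eqref{eq:Wsymbol}, we get $\|\nabla^jE\|=O_*(L^{-1}Dr^{-j})$. By telescoping,
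\[
E=\sum_{\lambda\in\mathcal L}\Big(\chi\Big(\frac r{4\lambda D}\Big)-\chi\Big(\frac r{8\lambda D}\Big)\Big)E .
\]
The summand for $\lambda$ is supported in $4\lambda D\le r\le16\lambda D$, so it is an $(O_*(D/L),16\lambda D)$-bump. By~\eqref{eq:absorb}, adding $(K_1/L)B_\lambda$ makes it admissible for large $K_1$. The requirements on $K_1$ do not depend on $L$.

Absorbing a bump at most doubles the mass of the term that absorbs it. The masses of $A_z$, $R_u$ and $B_\lambda$ are $1$, $1$ and $1/\lambda$, so the total mass is bounded as claimed.
\end{proof}

\begin{definition}[Anchor-Scout Mechanism]
Let $\eta\le 1/M_*$. Translate the reports so that $x_1=0$, and let $\nu$ be the measure that represents $F$ in Lemma~\ref{lem:admissible}. The mechanism $\mech$ draws the facility from the distribution that consists of $\eta\nu$ and an atom of mass $1-\eta\nu(\R^2)$ at the origin, and translates it back.
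\end{definition}

In the translated coordinates, the mechanism satisfies
\begin{equation}\label{eq:cost}
\E\|x-\mech(\vec x)\|=\|x\|+\eta F(x)\qquad\text{for all }x\in\R^2 .
\end{equation}

\subsection{Approximation Ratio}

\begin{lemma}\label{lem:ratio}
If $\lambda_0$ is small enough, $L$ is large enough and $\eta$ is small enough, then $\mech$ is $(2-\varepsilon_0)$-approximate for a constant $\varepsilon_0>0$ independent of $n$.
\end{lemma}

\begin{proof}
The mechanism is optimal if all reports coincide, so assume that $D>0$. Let $c$ be the center of the smallest enclosing disk. By the triangle inequality and~\eqref{eq:cost},
\begin{equation}\label{eq:MC}
\MC(\mech,\vec x)\le\opt+\|c\|+\eta F(c),\qquad\text{where }\|c\|\le\opt .
\end{equation}
Choose $t_0>0$ with $3t_0\le2^{-4L-4}$ and $(\Lambda+2)t_0\le\delta/200$.

\paragraph*{Case 1: $\opt>(1+t_0)\|c\|$.}
Here $\|c\|\le(1-t_0/2)\opt$, and $F(c)\le F(0)=b_*D\le2b_*\opt$. If $\eta\le t_0/(8b_*)$, then~\eqref{eq:MC} bounds the ratio by $2-t_0/4$.

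\paragraph*{Case 2: $\opt\le(1+t_0)\|c\|$.}
We measure all lengths, including the radii $2^k$, in units of $\|c\|$. Then $\opt=1+t$ with $0\le t\le t_0$. We have $1\le\max_i\|x_i\|\le3$, so $1/2\le D\le3$ and $g(c)\le4$. It follows that
\begin{equation}\label{eq:Bc}
B_\lambda(c)\le\lambda\big(g(c)^2-1\big)/2\le8\lambda .
\end{equation}

Let $k$ be active and $z=z_k$. For large $L$, we have $2^{-2L-2}\le2^k\le1/2$, so $W_k(c)=V_z(c)$. From $\|z-c\|\le1+t$ we get $A_z(c)\le t$ and
\[
2\ip zc\ge\|z\|^2-3t\ge0 .
\]
We claim that $V_z(c)\le-\delta/100$. If $\|c-z\|\ge\|z\|/4$, then $\chi_z(c)=1$. Lemma~\ref{lem:gain} and~\eqref{eq:Bc} give
\[
V_z(c)\le\Lambda t-\delta/50+2t+64\lambda_0\le-\delta/100,
\]
provided that $64\lambda_0\le\delta/200$. Otherwise $\|c-z\|\le3/4$, so $A_z(c)\le\sqrt{25/32}-1<-1/10$. By~\eqref{eq:sizes}, $|P_z|\le12D\le36$. Thus $V_z(c)\le-\Lambda/10+36\le-1$, and the claim follows.

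Summing over $k$ and using~\eqref{eq:Bc} again, we obtain
\[
F(c)\le-\frac\delta{200}+8\sum_{\lambda\in\mathcal L}b_\lambda\lambda
\le-\frac\delta{200}+16K_0\lambda_0+16K_1\Big(2^{-L}+\frac1L\Big).
\]
Recall that $\lambda_0$ is chosen after $K_0$, and $L$ after $K_1$. We can therefore make each of the last two terms at most $\delta/800$. Then $F(c)\le-\delta/400$. Since $\opt\le2$, inequality~\eqref{eq:MC} bounds the ratio by $2-\eta\delta/800$.

\medskip
The lemma follows with $\varepsilon_0=\min\{t_0/4,\ \eta\delta/800\}$.
\end{proof}

\subsection{Strategyproofness}

We treat a single scale first, then the average over scales, and finally the anchor.

\begin{lemma}\label{lem:W}
For every $k\in\mathbb Z$, the function $W_k$ is truthful.
\end{lemma}

\begin{proof}
Consider an agent $i\ge2$ located at $x$. If $r\le2^k$, then $W_k(x)=0$ for every report. Suppose that $r>2^k$. If the scout has a smaller index than $i$, then agent $i$ cannot change $z_k$, and the claim follows from Lemma~\ref{lem:blocks}.

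In the remaining case, agent $i$ is the scout when reporting truthfully. Then $z_k=x$ and
\[
W_k(x)=\chi(r/2^k)\,\Lambda A_x(x)\le0 .
\]
After a misreport, the value at $x$ is either $0$ or $\chi(r/2^k)V_z'(x)$ for some $z\ne0$. It thus suffices to show that $V_z(x)\ge\Lambda A_x(x)$ for every $z\ne0$ and every profile with $D>0$.

Clearly $A_z(x)\ge A_x(x)$, so we may assume that $\chi_z(x)>0$. Then $\|z\|\le8\|x-z\|$, and hence $\|x-z\|\ge r/9$. This gives
\[
A_z(x)-A_x(x)\ge\frac r{\sqrt2}\Big(\sqrt{\tfrac{82}{81}}-1\Big)\ge\frac r{250}.
\]
By~\eqref{eq:sizes}, $P_z(x)\ge0$ if $r\le\lambda_0D/4$, and $P_z(x)\ge-12D$ always. So $P_z(x)\ge-48r/\lambda_0$ in both cases. The claim follows because $\Lambda\ge12000/\lambda_0$.
\end{proof}

\begin{lemma}\label{lem:Ftruthful}
If $K_1$ is large enough, then $F$ is truthful.
\end{lemma}

\begin{proof}
Consider a misreport of an agent $i\ge2$ located at $x$. If $D=0$, then $x=0$ and $F(0)=0\le F'(0)$. If $D'=0$, then all $W_k'$ and $B_\lambda'$ vanish, and Lemmas~\ref{lem:blocks} and~\ref{lem:W} give $F(x)\le0=F'(x)$. Assume now that $D,D'>0$. All functions below are evaluated at $x$.

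We first show that
\begin{equation}\label{eq:sigma}
|\sigma'-\sigma|=O(g'-g).
\end{equation}
By~\eqref{eq:D}, we have $r\le2D$, so $\sigma=g$. If $r\le4D'$, then also $\sigma'=g'$, and~\eqref{eq:sigma} holds. Otherwise $h_u'\le2D'<r/2$ for all $u$. Consider the directions with $\ip xu\ge3r/4$, which form a constant fraction of the circle. For these directions, \eqref{eq:max} forces $h_u=\ip xu$, and so
\[
\|x-h_u'u\|^2-\|x-h_uu\|^2\ge r^2/16 .
\]
For all other directions this difference is nonnegative. Hence $r^2=O(g'^2-g^2)$. Since $g\le g'\le2r$, we get $r=O(g'-g)$. Both $\sigma$ and $\sigma'$ are at most $3r$, which proves~\eqref{eq:sigma}.

For $s>0$, let $\Psi(s)=\sum_k\pi_k(s)W_k$ and $\Psi'(s)=\sum_k\pi_k(s)W_k'$. By Lemma~\ref{lem:W}, $\Psi(s)\le\Psi'(s)$ for every $s$. By~\eqref{eq:Wsymbol}, the derivatives of $\Psi$ and $\Psi'$ with respect to $s$ are $O_*(D/(Ls))$ and $O_*(D'/(Ls))$. Both $\sigma$ and $\sigma'$ are at least $\min\{D,D'\}/2$. So at least one of $\Psi$ and $\Psi'$ is $O_*(1/L)$-Lipschitz between $\sigma$ and $\sigma'$. Therefore
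\[
\Psi'(\sigma')-\Psi(\sigma)\ge\max\big\{\Psi(\sigma')-\Psi(\sigma),\ \Psi'(\sigma')-\Psi'(\sigma)\big\}\ge-O_*\Big(\frac{g'-g}L\Big).
\]
Every $B_\lambda$ is truthful, and $B_1=g-r$. The second sum in~\eqref{eq:F} thus increases by at least $(K_1/L)(g'-g)$. This covers the possible decrease above once $K_1$ exceeds a constant that does not depend on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose the constants in the stated order so that Lemmas~\ref{lem:admissible}, \ref{lem:ratio} and~\ref{lem:Ftruthful} apply and $\eta(b_*+2M_*)\le1$. The approximation ratio is given by Lemma~\ref{lem:ratio}. By~\eqref{eq:cost} and Lemma~\ref{lem:Ftruthful}, no agent $i\ge2$ gains from a misreport.

The truthful cost of the anchor is $\eta F(0)=\eta b_*D$. Suppose that the anchor reports a point at distance $\Delta$ from their location. Each $h_u$, now measured from the new report, changes by at most $\Delta$, so $D'\ge D-\Delta$. Since $F'$ is $2M_*$-Lipschitz, the anchor's new cost is at least
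\[
\Delta+\eta\big(F'(0)-2M_*\Delta\big)\ge\eta b_*D+\big(1-\eta(b_*+2M_*)\big)\Delta\ge\eta b_*D .\qedhere
\]
\end{proof}

\begin{remark}
The mechanism can be made anonymous by first relabeling the agents with a uniformly random permutation. This preserves both guarantees of Theorem~\ref{thm:upper}.
\end{remark}

\section{Conclusion and Future Directions}

For large populations, randomization improves on dictatorship by a constant in the plane, and it gives no such improvement in any dimension $d\ge90$. The main remaining question is which of the dimensions $3\le d\le89$ have $\alpha_d=2$. The parameters of our lower bound were chosen to keep the calculation short, and we do not expect $90$ to be the threshold. On the side of mechanisms, the obstacle is Lemma~\ref{lem:gain}: in the plane, two directions serve an entire half-plane of possible centers, and we know of no analogue in $\R^3$.

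The value of $\alpha_2$ also remains open. It is at least $1.605$~\cite{BT,NPS} and, by Theorem~\ref{thm:upper}, strictly less than $2$. A simple planar mechanism with a substantial improvement over $2$ would be of interest.

\begin{thebibliography}{99}

\bibitem{AFPT} N.~Alon, M.~Feldman, A.~D. Procaccia, and M.~Tennenholtz.
Strategyproof approximation of the minimax on networks.
\emph{Mathematics of Operations Research}, 35(3):513--526, 2010.

\bibitem{BGS} E.~Balkanski, V.~Gkatzelis, and G.~Shahkarami.
Randomized strategic facility location with predictions.
In \emph{NeurIPS}, 2024.

\bibitem{BT} Z.~Barak and I.~Talgam-Cohen.
Ex-ante versus ex-post: Egalitarian facility location mechanism design.
arXiv:2608.14499, 2026.

\bibitem{survey} H.~Chan, A.~Filos-Ratsikas, B.~Li, M.~Li, and C.~Wang.
Mechanism design for facility location problems: A survey.
In \emph{IJCAI}, 2021.

\bibitem{DZ} J.~Dou and M.~Zhu.
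Reversed Hardy--Littlewood--Sobolev inequality.
arXiv:1309.1974, 2013.

\bibitem{FL} R.~L. Frank and E.~H. Lieb.
A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality.
arXiv:1010.5821, 2010.

\bibitem{GKSS} R.~Gomes, S.~Klumper, G.~Sch\"afer, and J.~Schl\"oter.
Improved lower bounds and output augmentation for facility location mechanisms.
arXiv:2607.20196, 2026.

\bibitem{HI} J.~Hastings and M.~Ivkov.
Maximum-cost strategic facility location: The limits of randomization.
arXiv:2608.16019, 2026.

\bibitem{Moulin} H.~Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35(4):437--455, 1980.

\bibitem{NPS} K.~T. Nguyen, L.~Perotin, and B.~Simon.
Strategic facility location in Euclidean spaces.
arXiv:2609.05132, 2026.

\bibitem{PT} A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

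\bibitem{TYZ} P.~Tang, D.~Yu, and S.~Zhao.
Characterization of group-strategyproof mechanisms for facility location in strictly convex space.
In \emph{EC}, 2020.

\end{thebibliography}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Index $i$ has probability $1/(Zt_i)$, where $Z=\sum_i1/t_i$. By~\eqref{eq:frame}, $\E\xi=0$ and $\sum_i\beta_i=0$. Since $\tau^2/t_i=\sqrt{\beta_i^2+\tau^2}+\beta_i$, we have $Z\ge90/\tau$. Since $\|p+\xi\|^2=1+\tau^2$ for every outcome, we have $\E\|\xi\|^2=\tau^2$.

By continuity, we may assume that $B=\|b\|>0$. Let $X=\|b+\xi\|$, so that $\E X^2=B^2+\tau^2$. As $\tau^2=0.5625$, it suffices to prove that $\operatorname{Var}X\le0.0375$. We compare $X$ first with $\bar X=\sqrt{B^2+t_i^2}$, and then $\bar X$ with the constant $\sqrt{B^2+\tau^2}$. Put $\theta=\min\{1,B/\bar t\}$.

For the first comparison, note that
\[
X+\bar X\ge|B-t_i|+\sqrt{B^2+t_i^2}\ge\sqrt2\max\{B,t_i\},
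\]
because $1-s+\sqrt{1+s^2}$ decreases to $\sqrt2$ on $[0,1]$. Also $X^2-\bar X^2=2t_i\ip b{v_i}$. Using $t_i/\max\{B,t_i\}^2\le\min\{B,\bar t\}/B^2$ and~\eqref{eq:frame}, we obtain
\[
\E(X-\bar X)^2\le\frac2Z\sum_i\frac{t_i\ip b{v_i}^2}{\max\{B,t_i\}^2}\le\frac{2\tau\bar t\,\theta}{89}\le\frac{1.21\,\theta}{89}.
\]

For the second comparison, the map $t\mapsto\sqrt{B^2+t^2}$ has slope at most $(1+\theta^2)^{-1/2}$ on $[0,\bar t]$. This interval contains $\tau$ and all $t_i$. Moreover,
\[
\frac{(t_i-\tau)^2}{t_i}=2\sqrt{\beta_i^2+\tau^2}-2\tau\le\frac{\beta_i^2}\tau .
\]
By~\eqref{eq:frame}, it follows that
\[
\E\Big(\bar X-\sqrt{B^2+\tau^2}\Big)^2\le\frac1{1+\theta^2}\cdot\frac{\sum_i\beta_i^2}{Z\tau}\le\frac1{89(1+\theta^2)} .
\]

The triangle inequality in $L^2$ now gives $\sqrt{89\operatorname{Var}X}\le1.1\sqrt\theta+(1+\theta^2)^{-1/2}$. The right-hand side has derivative at least $0.55-0.5>0$ on $(0,1]$, so it is at most $1.1+1/\sqrt2<1.81$. Hence $\operatorname{Var}X\le1.81^2/89<0.0375$.
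\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Write $J(x)=\sqrt{1+\|x\|^2}$, and let $S:\R^2\to S^2$ be the inverse stereographic projection. It satisfies $\|S(x)-S(y)\|=2\|x-y\|/(J(x)J(y))$, and the uniform probability measure $d\zeta$ on $S^2$ corresponds to $dy/(\pi J(y)^4)$; see~\cite{DZ,FL}. For the operator $(\mathcal TG)(\xi)=\int_{S^2}\|\xi-\zeta\|\,G(\zeta)\,d\zeta$, these formulas give
\begin{equation}\label{eq:stereo}
J(x)\,(\mathcal TG)(S(x))=\frac2\pi\int_{\R^2}\|x-y\|\,G(S(y))\,J(y)^{-5}\,dy .
\end{equation}
By the Funk--Hecke formula, $\mathcal T$ multiplies every spherical harmonic of degree $\ell$ by
\begin{equation}\label{eq:eigen}
\frac12\int_{-1}^1\sqrt{2-2t}\;\mathsf P_\ell(t)\,dt=\frac{-4}{(2\ell-1)(2\ell+1)(2\ell+3)},
\end{equation}
where $\mathsf P_\ell$ is the Legendre polynomial. The value of the integral follows from the classical identities $\frac12\int_{-1}^1(2-2t)^{-1/2}\mathsf P_\ell(t)\,dt=1/(2\ell+1)$ and $(2\ell+1)t\,\mathsf P_\ell=(\ell+1)\mathsf P_{\ell+1}+\ell\,\mathsf P_{\ell-1}$.

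\emph{(a)} The case $H=0$ is trivial. Taking $G=3/4$ in~\eqref{eq:stereo} shows that $J(x)$ is the expected distance from $x$ to a point with probability density $\frac3{2\pi}J^{-5}$. After translating and scaling, $\Phi_{y,H}$ is represented by the probability density
\begin{equation}\label{eq:density}
w\longmapsto\frac{3H^3}{2\pi}\big(\|w-y\|^2+H^2\big)^{-5/2}.
\end{equation}

\emph{(b)} By scaling, assume that $s=1$. Let $U=f-\kappa r$. Evaluating $U$ on the unit circle gives $|\kappa|\le M$. For $r\ge1$, we have $U/J=-\kappa(1+r^{-2})^{-1/2}$, which is smooth at infinity in the coordinate $x/\|x\|^2$. Hence $U/J$ defines a smooth function on $S^2$ with $C^6$ norm $O(M)$.

By~\eqref{eq:eigen}, $\mathcal T^{-1}$ is bounded from the Sobolev space $H^6(S^2)$ to $H^3(S^2)$, and the latter embeds in $C(S^2)$. Thus $U/J=(\mathcal TG)\circ S$ for some $G$ with $\sup|G|=O(M)$. By~\eqref{eq:stereo}, $U(x)=\int\|x-w\|\,d\nu(w)$ for a signed measure $\nu$ whose density is $O(MJ^{-5})$. Dividing by $r$ and letting $r\to\infty$ gives $\nu(\R^2)=-\kappa$. Therefore
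\[
f(x)=\int\big(\|x-w\|-\|x\|\big)\,d\nu(w).
\]
For $\|y\|\le1$ and $1/100\le H\le1$, the density~\eqref{eq:density} is at least a positive absolute constant times $J^{-5}$. So $C_0M$ times this density dominates $|\nu|$ for a suitable $C_0$. Adding it to $\nu$ gives a nonnegative measure of mass at most $2C_0M$.

\emph{(c)} Let $\hat y=(y,H)\in\R^3$. Then $\Phi_{y,H}(x)=\|(x,0)-\hat y\|-\|(x,0)\|$ and $\|\hat y\|\le(1+b)H$. The case $j=0$ is the triangle inequality. The derivatives of order $j$ of the Euclidean norm are homogeneous of degree $1-j$. For $r\ge2\|\hat y\|$, the mean value theorem therefore gives the bound $O(\|\hat y\|r^{-j})$. For $r<2\|\hat y\|$ and $j\ge1$, the two terms contribute $O(H^{1-j}+r^{1-j})$, which is at most $C(b)Hr^{-j}$.
\end{proof}

\end{document}
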